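\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\qad}{\dim_{\mathrm{qA}}}

\title[Nikod\'ym maximal function with restricted directions]{An elementary proof of the Nikod\'ym maximal estimate with restricted directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Orponen and Roy proved that if $\Theta\subset\mathbb{S}^1$ has quasi-Assouad dimension $s\in[\frac12,1]$, then the Nikod\'ym maximal operator with directions in $\Theta$ is bounded on $L^p(\R^2)$ with constant $O_\epsilon(\delta^{-\epsilon})$ exactly when $p\geq 1+s$. Their argument depends on the solution of the Furstenberg set problem. We give a short self-contained proof, which uses no Furstenberg, sum-product or Balog--Szemer\'edi--Gowers theorem. The main step is a direct proof of a sharp incidence bound for regular configurations, based on the Cauchy--Schwarz inequality and the order of the real line.
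\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nikod\'ym maximal operator}
Let $\Theta\subset\mathbb{S}^1$ and $\delta\in(0,1)$. For $f\in L^1_{\mathrm{loc}}(\R^2)$, set
\[
\N_{\Theta;\delta}f(x):=\sup_T\frac{1}{\Leb(T)}\int_T|f|,
\]
where $T$ runs over the closed $(\delta/2)$-neighbourhoods of unit segments with centre $x$ and direction in $\Theta$. C\'ordoba \cite{Co} showed that these operators are bounded on $L^2$ up to a logarithmic loss, whatever $\Theta$ is. For smaller $p$, the answer depends on the \emph{quasi-Assouad dimension} of L\"u and Xi \cite{LX}. For a bounded set $E$, the number $\qad E$ is the infimum of those $t\geq0$ with the following property: for every $\kappa\in(0,1)$ there is $C$ such that
\begin{equation}\label{e:qA}
|E\cap B(x,R)|_r\leq C(R/r)^t,\qquad x\in E,\quad 0<r<1,\quad R\geq r^{1-\kappa}.
\end{equation}
Here $|\cdot|_r$ denotes the $r$-covering number. The purpose of this paper is to give a new proof of the following result.

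\begin{theorem}[Orponen--Roy \cite{OR}]\label{t:main}
Assume that $\Theta\subset\mathbb{S}^1$ and $\qad\Theta=s\in[\frac12,1]$. Then
\begin{equation}\label{e:main}
\|\N_{\Theta;\delta}f\|_{L^p(\R^2)}\lesssim_\epsilon\delta^{-\epsilon}\|f\|_{L^p(\R^2)}\quad\text{for all }\epsilon>0
\end{equation}
holds if and only if $p\geq1+s$.
\end{theorem}

The proof in \cite{OR} applies the two-ends Furstenberg inequality of Wang and Wu \cite{WW}. That inequality is deduced from the Furstenberg set theorem of Ren and Wang \cite{RW}, which uses the $ABC$ sum-product theorem of Orponen and Shmerkin \cite{OS2}. The latter rests on the radial projection theorem of \cite{OSW}, and thereby on \cite{OS1} and on Bourgain's projection theorem \cite{Bo}. The proof below replaces this entire chain. Its only outside ingredients are textbook facts, namely Plancherel's theorem, the Arzel\`a--Ascoli theorem, and the differentiation theorems of Lebesgue and Rademacher.

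\subsection{Two incidence theorems}
The positive half of Theorem \ref{t:main} is a restatement of the next bound. A \emph{$\delta$-square} is a cell of the grid $\delta\Z^2$.

\begin{theorem}\label{t:inc}
Let $s\in[\frac12,1]$, let $\Sigma\subset[-1,1]$ satisfy $\qad\Sigma\leq s$, and let $\epsilon>0$. The following holds for all small enough $\delta$. Let $\mathcal{E},\mathcal{S}$ be families of $\delta$-squares meeting $[-2,2]^2$, and let $k\geq1$. Assume that each $q\in\mathcal{E}$ meets a line $\ell_q$, with slope in $\Sigma$, whose $\delta$-neighbourhood meets at least $k$ squares of $\mathcal{S}$. Then
\[
(\delta k)^{1+s}\,\#\mathcal{E}\leq\delta^{-\epsilon}\,\#\mathcal{S}.
\]
\end{theorem}

We will reduce Theorem \ref{t:inc} to configurations which look the same at all scales.

\begin{definition}
A set $E\subset\R$ is \emph{$(\delta,t,C)$-regular} if $|E\cap I|_r\leq C(R/r)^t$ whenever $\delta\leq r\leq R\leq1$ and $I$ is an interval of length $R$.
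\end{definition}

\begin{theorem}\label{t:reg}
Let $\alpha,\beta>0$ and $0\leq\gamma<\min\{\alpha+\beta,1\}$. There is $\epsilon>0$ such that the following holds for all small enough $\delta$. Let $X,A\subset\delta\Z\cap[-1,1]$ be $(\delta,\alpha,\delta^{-\epsilon})$-regular and $(\delta,\beta,\delta^{-\epsilon})$-regular, respectively. For $x\in X$ and $a\in A$, let $Y_x,B_a\subset[-3,3]$ be $(\delta,\gamma,\delta^{-\epsilon})$-regular Borel sets. Then
\begin{equation}\label{e:reg}
\sum_{x\in X}\sum_{a\in A}\Leb\big(Y_x\cap(B_a+ax)\big)\leq\delta^{1-\alpha-\beta-\gamma+\epsilon}.
\end{equation}
\end{theorem}

Up to a factor $\delta$, the left side counts $\delta$-incidences between the points $(x,y)$, $y\in Y_x$, and the lines $y=ax+b$, $b\in B_a$. The trivial bound is $O(\delta^{1-\alpha-\beta-\gamma-3\epsilon})$, so the theorem says that the trivial bound cannot be attained.

\subsection{Method and earlier work}
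The statement of Theorem \ref{t:reg} is not new: it is a special case of the estimates in \cite{OS2,RW}. As far as we know, its proof here is new. If \eqref{e:reg} fails, then the sets $Y_x$ overlap heavily with their translates by determinants of pairs of vectors from $(X-X)\times(A-A)$. This gives a planar set $K$ and a positive definite function $\Phi$ which is large on $K$. When $\Phi$ is large at a vector, a big piece of $K$ has a small projection along that vector. A small projection gives many nearly collinear points of $K$. We raise these points by increasing amounts, and positive definiteness then produces a slightly \emph{steeper} vector at which $\Phi$ is large. Repeating this step, we find small projections for all slopes in $[0,1]$, which is impossible.

Several ingredients have precedents. Playing a set of ratios against Marstrand's theorem is familiar from the proofs of Bourgain's theorems by Guth, Katz and Zahl \cite{GKZ} and by O'Regan, Shmerkin and Wang \cite{ORSW}. Those arguments use the Pl\"unnecke--Ruzsa inequalities and do not give sharp exponents. Our opening Fourier step leads to a triple multiplicative convolution, of the kind studied in \cite{OdSS}. Our use of positive definiteness is that of Khintchine's recurrence theorem, and the concluding computation is Kaufman's \cite{Ka}. Stronger bounds for regular configurations, under an additional ``spread-out'' hypothesis, were recently obtained in \cite{OS3} with tools from additive combinatorics.

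To pass from Theorem \ref{t:reg} to Theorem \ref{t:inc}, we use the framework of Cohen, Pohoata and Zakharov \cite{CPZ}: boxes in the space of point-line pairs, uniform subsets, and a submodular Lipschitz branching function. (Lipschitz branching functions appeared earlier in \cite{KS}.) We prove the facts needed from this framework. We then apply Theorem \ref{t:reg} at almost every pair of scales, and integrate the resulting inequality along a path. The high-low method, which is needed in \cite{RW}, plays no role. The example giving the necessity of $p\geq1+s$ is the one from \cite{OR}.

\subsection{Paper outline}
Theorem \ref{t:reg} is proved in Section \ref{s:reg}, Theorem \ref{t:inc} in Section \ref{s:inc}, and Theorem \ref{t:main} in Section \ref{s:max}.

\subsection{Notation}
We write $a\lesssim b$ or $a=O(b)$ if $a\leq Cb$ for a constant $C$ independent of $\delta$, and $a\sim b$ if $a\lesssim b\lesssim a$. Cardinality is denoted by $\#$, logarithms are in base $2$, and $e(\xi):=e^{2\pi i\xi}$.

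\section{The regular case}\label{s:reg}

In this section we prove Theorem \ref{t:reg}. The notation $a\lessapprox b$ means that $a\leq\delta^{-C\epsilon}b$ for an absolute constant $C$, once $\delta$ is small. Put $t:=\alpha+\beta$, fix $c\in(0,\frac14)$ with $(1-2c)t>\gamma$, and define the scales
\[
r:=\delta^{1/2},\qquad \ell:=r^{1-c},\qquad d:=r^{1-2c},\qquad \rho:=3\ell/d=3r^c.
\]
Thus $r<\ell<d$, and $r^\gamma d^{-t}$ is a negative power of $\delta$. We will take $\epsilon$ small in terms of $\alpha,\beta,\gamma,c$.

Suppose that \eqref{e:reg} fails. Let $x,x'\in X$ and $a,a'\in A$ be independent and uniformly distributed. Regularity gives $\#X\lessapprox\delta^{-\alpha}$, $\#A\lessapprox\delta^{-\beta}$ and $\Leb(Y_x),\Leb(B_a)\lessapprox\delta^{1-\gamma}$. Hence
\begin{equation}\label{e:many}
\#X\gtrapprox\delta^{-\alpha},\qquad\#A\gtrapprox\delta^{-\beta},\qquad\E\,\Leb\big(Y_x\cap(B_a+ax)\big)\gtrapprox\delta^{1-\gamma}.
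\end{equation}
In particular, for every interval $I$ of length $R\geq\delta$,
\begin{equation}\label{e:frost}
\mathbb{P}(x\in I)\lessapprox R^\alpha\quad\text{and}\quad\mathbb{P}(a\in I)\lessapprox R^\beta.
\end{equation}

\subsection{A positive definite function}
Let $\nu$ be the probability measure on $\R$ with density proportional to $\E|\widehat{\mathbf{1}_{Y_x}}(\xi)|^2$. Its Fourier transform is
\begin{equation}\label{e:phi}
\varphi(\tau):=\int e(\tau\xi)\,d\nu(\xi)=\frac{\E\,\Leb(Y_x\cap(Y_x+\tau))}{\E\,\Leb(Y_x)},
\end{equation}
an even function with values in $[0,1]$. Write $\chi(\xi):=\E\,e(\xi a)$ and $W(\xi):=\E|\chi(\xi(x-x'))|^2$. For functions $g_1$ on $X$ and $g_2$ on $A$, Cauchy--Schwarz, first in $a$ and then in $(x,x')$, gives
\[
\big|\E\,g_1(x)g_2(a)e(\xi ax)\big|^2\leq W(\xi)^{1/2}\,\E|g_1(x)|^2\,\E|g_2(a)|^2.
\]
We combine this with \eqref{e:many}, Plancherel's theorem and Cauchy--Schwarz in $\xi$:
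\[
\delta^{1-\gamma}\lessapprox\int\E\,\widehat{\mathbf{1}_{Y_x}}(\xi)\,\overline{\widehat{\mathbf{1}_{B_a}}(\xi)}\,e(\xi ax)\,d\xi\leq\Big(\E\,\Leb(Y_x)\cdot\E\,\Leb(B_a)\cdot\int W^{1/2}\,d\nu\Big)^{1/2}.
\]
Therefore $\int W^{1/2}\,d\nu\gtrapprox1$.

Let $\mu$ be the law of $(x-x',a-a')$. This is a finitely supported product measure on $[-2,2]^2$. By \eqref{e:frost}, squares of side $R\geq\delta$ have $\mu$-measure $\lessapprox R^t$.

We also need a supply of small vertical displacements. Partition $\R$ into intervals $J$ of length $\ell$. Choose $J$ with probability $\mathbb{P}(a\in J)$, choose two independent uniform elements of $A\cap J$, and let $\sigma$ be the law of their difference. Then $\sigma$ is supported in $[-\ell,\ell]$, and by Jensen's inequality
\begin{equation}\label{e:sigmahat}
\int e(\xi h)\,d\sigma(h)=\sum_J\mathbb{P}(a\in J)\,\big|\E[e(\xi a)\mid a\in J]\big|^2\geq|\chi(\xi)|^2.
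\end{equation}
There are $\lessapprox\ell^{-\beta}$ intervals $J$ meeting $A$. By \eqref{e:frost}, each contributes $\lessapprox r^\beta$ to the $\sigma$-measure of a given interval $I$ of length $2r$. So, for such intervals,
\begin{equation}\label{e:sigma}
\sigma(I)\lessapprox(r/\ell)^\beta=r^{c\beta}.
\end{equation}

For $p,q\in\R^2$ and $h\in\R$, write $p\wedge q:=p_1q_2-p_2q_1$ and $p^h:=(p_1,p_2+h)$. Consider the symmetric kernel
\[
\Gamma(p,q):=\iint\varphi(p^h\wedge q^{h'})\,d\sigma(h)\,d\sigma(h')\in[0,1].
\]
Let $p,q,h,h'$ be independent, with laws $\mu,\mu,\sigma,\sigma$. Then $p^h\wedge q^{h'}$ is the difference of two independent copies of $(x-x')(a-a'+h)$. By \eqref{e:sigmahat},
\[
\E\,e\big(\xi(x-x')(a-a'+h)\big)\geq\E|\chi(\xi(x-x'))|^4\geq W(\xi)^2.
\]
Consequently,
\[
4\lambda:=\iint\Gamma\,d\mu\,d\mu\geq\int W^4\,d\nu\geq\Big(\int W^{1/2}\,d\nu\Big)^8\gtrapprox1.
\]

Choose $K\subset\operatorname{spt}\mu$ to maximise $\iint_{K\times K}\Gamma\,d\mu\,d\mu-2\lambda\mu(K)$. The maximum is positive, so $K\neq\emptyset$. Deleting a point $p$ from $K$ lowers the double integral by at most $2\mu(\{p\})\int_K\Gamma(p,q)\,d\mu(q)$. By maximality, $\int_K\Gamma(p,q)\,d\mu(q)\geq\lambda$ for all $p\in K$. In particular $\mu(K)\geq\lambda$. Finally, define
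\[
\Phi(z):=\int_K\int\varphi(z\wedge q^{h'})\,d\sigma(h')\,d\mu(q),\qquad z\in\R^2.
\]
This function is even and takes values in $[0,1]$, and we have just shown that
\begin{equation}\label{e:large}
\int\Phi(p^h)\,d\sigma(h)\geq\lambda,\qquad p\in K.
\end{equation}
By \eqref{e:phi}, $\Phi$ is the Fourier transform of a positive measure of mass at most $1$. Cauchy--Schwarz with respect to this measure gives, for any finitely many $z_i\in\R^2$,
\begin{equation}\label{e:pd}
\Big(\sum_i\Phi(z_i)\Big)^2\leq\sum_{i,j}\Phi(z_i-z_j).
\end{equation}

\subsection{Increasing the slope}
Write $\pi_\theta(q):=q_2-\theta q_1$ and $n:=\lceil8/\lambda^2\rceil$, so $n\lessapprox1$. We call $\theta\in\R$
\begin{itemize}
\item \emph{popular} if $\Phi(\tau,\theta\tau)\geq\lambda^2/8$ for some $\tau\in[d,4]$;
\item \emph{rich} if $K$ contains $n$ points whose first coordinates are $d$-separated, and whose images under $\pi_\theta$ lie in one interval of length $r$.
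\end{itemize}

\begin{claim}\label{c:proj}
If $\theta\in[0,2]$ is popular, there is $K_\theta\subset K$ with $\mu(K_\theta)\gtrapprox1$ such that $|\pi_\theta(K_\theta)|_R\lessapprox R^{-\gamma}$ for all $R\in[r,1]$.
\end{claim}

\begin{proof}
Let $z=(\tau,\theta\tau)$ be as in the definition, so that $z\wedge q^{h'}=\tau(\pi_\theta(q)+h')$. By \eqref{e:phi}, $\varphi(\tau')$ is the probability that $y-\tau'\in Y_x$, when $(x,y)$ is chosen uniformly from $\{(x,y):x\in X,\ y\in Y_x\}$. By Fubini's theorem we may therefore fix $x,y,h'$ so that
\[
K_\theta:=\{q\in K:y-\tau h'-\tau\pi_\theta(q)\in Y_x\}
\]
has measure at least $\lambda^2/8$. The set $\tau\pi_\theta(K_\theta)$ has diameter $O(\tau)$, and lies in a reflected translate of $Y_x$. Since $\tau R\geq dr\geq\delta$, the regularity of $Y_x$ gives $|\tau\pi_\theta(K_\theta)|_{\tau R}\lessapprox R^{-\gamma}$.
\end{proof}

\begin{claim}\label{c:rich}
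The slope $0$ is rich, and so is every popular $\theta\in[0,1]$.
\end{claim}

\begin{proof}
Since $\mu$ is a product measure, some horizontal section of $K$ has measure at least $\lambda$ for the law of $x-x'$. By \eqref{e:frost}, this section contains $\gtrapprox d^{-\alpha}$ points which are $d$-separated.

If $\theta\in[0,1]$ is popular, Claim \ref{c:proj} gives an interval $I$ of length $r$ with $\mu(K\cap\pi_\theta^{-1}(I))\gtrapprox r^\gamma$. The part of the strip $\pi_\theta^{-1}(I)$ over an interval of length $2d$ has measure $\lessapprox d^t$. So the strip contains $\gtrapprox r^\gamma d^{-t}$ points of $K$ with $d$-separated first coordinates.

In both cases the number of points exceeds $n$ if $\epsilon$ is small.
\end{proof}

\begin{claim}\label{c:step}
If $\theta$ is rich, then some $\theta'\in[\theta+r/4,\theta+\rho]$ is popular.
\end{claim}

\begin{proof}
List the $n$ points as $p^{(1)},\dots,p^{(n)}$, from left to right. Let $H\colon(0,1)\to[-\ell,\ell]$ be a non-decreasing function which pushes Lebesgue measure forward to $\sigma$. For $u\in(0,1)$, put $h_j:=H((j-1+u)/n)$, $1\leq j\leq n$. Then $\sigma([h_j,h_{j+1}])\geq1/n$, so \eqref{e:sigma} forces
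\[
h_{j+1}-h_j>2r
\]
if $\epsilon$ is small. Averaging over $u$ and using \eqref{e:large}, we may fix $u$ so that
\[
\sum_{i,j=1}^n\Phi\big(p^{(i)}+(0,h_j)\big)\geq\lambda n^2.
\]
One of the $2n-1$ diagonals $j-i=m$ contributes at least $\lambda n/2$ to this sum. Apply \eqref{e:pd} to the at most $n$ points $z_i:=p^{(i)}+(0,h_{i+m})$ on that diagonal:
\[
\frac{\lambda^2n^2}{4}\leq n+\sum_{i\neq j}\Phi(z_i-z_j).
\]
Since $n\leq\lambda^2n^2/8$ and $\Phi$ is even, there are $i>j$ such that $z:=z_i-z_j$ satisfies $\Phi(z)\geq\lambda^2/8$. The first coordinate $\tau$ of $z$ lies in $[d,4]$. Moreover, $\pi_\theta(z)$ differs from $h_{i+m}-h_{j+m}\in[2r,2\ell]$ by at most $r$, so $\pi_\theta(z)\in[r,3\ell]$. The slope $\theta':=\theta+\pi_\theta(z)/\tau$ of $z$ is therefore as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Start from the slope $0$, and apply Claims \ref{c:rich} and \ref{c:step} alternately until the slope exceeds $1$. This takes finitely many steps, and shows that every $\theta\in[0,1]$ is within $\rho$ of a popular $\theta'\in[0,2]$. By Claim \ref{c:proj}, $|\pi_\theta(K_{\theta'})|_\rho\lessapprox\rho^{-\gamma}$, so Cauchy--Schwarz gives
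\[
(\mu\times\mu)\{(p,q):|\pi_\theta(p-q)|\leq\rho\}\gtrapprox\rho^\gamma,\qquad\theta\in[0,1].
\]
For fixed $p,q$, the set of $\theta\in[0,1]$ with $|\pi_\theta(p-q)|\leq\rho$ has length $\lesssim\min\{1,\rho/|p-q|\}$. Integrating in $\theta$, and summing over dyadic values $R$ of $\max\{|p-q|,\rho\}$, we obtain
\[
\rho^\gamma\lessapprox\sum_{\rho\lesssim R\lesssim1}\frac{\rho}{R}\,R^t\lessapprox\rho^{\min\{t,1\}}.
\]
Since $\gamma<\min\{t,1\}$ and $\rho=3\delta^{c/2}$, this is false when $\epsilon$ and $\delta$ are small.
\end{proof}

\begin{remark}
The complex analogue of Theorem \ref{t:reg} fails, as one sees by taking all the sets to be $\delta$-close to $\R\subset\mathbb{C}$. The step that needs the real line is Claim \ref{c:step}, where points and displacements are matched in increasing order.
\end{remark}

\section{The incidence theorem}\label{s:inc}

\subsection{Flags and boxes}
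A \emph{flag} is a triple $\omega=(x,a,y)\in\R^3$. It represents the point $(x,y)$ together with the line of slope $a$ through this point. The intercept of that line is $b=y-ax$. Flags form the Heisenberg group under $(x,a,y)(x',a',y'):=(x+x',a+a',y+y'+ax')$, and
\begin{equation}\label{e:diff}
\omega^{-1}\omega'=\big(x'-x,\ a'-a,\ y'-y-a(x'-x)\big).
\end{equation}
Let $D:=\{(u,v,w)\in[0,1]^3:w\leq u+v\}$, ordered coordinatewise. For $P=(u,v,w)\in D$, put
\[
V_P:=[-\delta^u,\delta^u]\times[-\delta^v,\delta^v]\times[-\delta^w,\delta^w].
\]
A \emph{$P$-box} is a left translate $\omega V_P$. We write $|S|_P$ for the least number of $P$-boxes covering a set $S$, and $CV_P$ for the Euclidean dilate of $V_P$ by a constant $C$. We need three simple facts.

\smallskip\noindent(B1) \emph{The sets $V_PV_P$, $V_P^{-1}V_P$ and $V_PV_P^{-1}$ are contained in $4V_P$.} This holds because $\delta^{u+v}\leq\delta^w$.

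\smallskip\noindent(B2) \emph{For each $P\in D$, there is a partition of $\R^3$ into ``$P$-cells'' with two properties. The $P$-cell containing $\omega$ lies in $\omega V_P$. If $P\leq Q$, then each set $\omega(CV_P)$ meets $O_C(\delta^{-\|Q-P\|_1})$ many $Q$-cells.} Indeed, take the cells $\{x\in I,\ a\in J,\ y-a_Jx\in I'\}$, where $I,J,I'$ run over grid intervals of lengths $\delta^u/2,\delta^v/2,\delta^w/2$, and $a_J$ is the left end-point of $J$. Both properties follow from the identity
\[
(y'-a_Jx')-(y-a_Jx)=\big[y'-y-a(x'-x)\big]+(a-a_J)(x'-x).
\]
In particular, $|\omega(CV_P)|_P\lesssim_C1$.

\smallskip\noindent(B3) \emph{Let $S\subset[-4,4]^3$. Then $|S|_{(u,0,w)}$ is comparable to the number of $\delta^u\times\delta^w$ rectangles needed to cover the pairs $(x,y)$ coming from $S$. Likewise, $|S|_{(0,v,w)}$ is comparable to the number of $\delta^v\times\delta^w$ rectangles needed to cover the pairs $(a,b)$.} (The rectangles are axis-parallel.) This follows from (B1), (B2) and \eqref{e:diff}, whose last entry also equals $b'-b+(a'-a)x'$.

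\subsection{The branching function}
From now on $\delta\to0$ along a sequence, and $o(1)$ in an exponent refers to this limit.

\begin{lemma}\label{l:unif}
For each $\delta$, let $\Omega$ be a non-empty list of at most $\delta^{-4}$ flags in $[-4,4]^3$, with repetitions allowed. After passing to a subsequence, there are sublists $F\subset\Omega$ with $\#F\geq\delta^{o(1)}\#\Omega$, and a Lipschitz function $f\colon D\to\R$ with $f(0)=0$, such that the following holds uniformly for $P\leq Q$ in $D$. We have $0\leq f(Q)-f(P)\leq\|Q-P\|_1$, and
\begin{equation}\label{e:unif}
|F\cap\omega V_P|_Q\leq\delta^{f(P)-f(Q)+o(1)}\quad\text{for all flags }\omega,\text{ with equality if }\omega\in F.
\end{equation}
In particular, $|F|_Q=\delta^{-f(Q)+o(1)}$.
\end{lemma}

\begin{proof}
Let $D_n:=D\cap n^{-1}\Z^3$, $M:=\#D_n$ and $L:=(5\log(1/\delta))^M$. We let $n\to\infty$ so slowly that $ML=\delta^{-o(1)}$. By dyadic pigeonholing, there are numbers $N_P$ and a sublist $\Omega_1$, with $\#\Omega_1\geq\#\Omega/L$, such that for all $P\in D_n$, every $P$-cell meeting $\Omega_1$ contains between $N_P$ and $2N_P$ members of $\Omega$. There are at most $\#\Omega/N_P$ such cells.

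Starting from $\Omega_1$, repeatedly empty any $P$-cell, $P\in D_n$, which has some but fewer than $N_P/(2ML)$ members left. This deletes at most $\#\Omega/(2L)$ members in total. Let $F$ be what remains.

For general $P\in D$, rounding the coordinates up gives a point $\bar P\in D_n$, and we set $N_P:=N_{\bar P}$. By (B2),
\[
\#(F\cap\omega V_P)\geq\delta^{o(1)}N_P\ \text{ for }\omega\in F,\qquad\#(F\cap\omega(4V_P))\leq\delta^{-o(1)}N_P\ \text{ for all }\omega.
\]
Using (B2) again, we get $\delta^{o(1)}\leq N_P/N_Q\leq\delta^{-\|Q-P\|_1-o(1)}$ for $P\leq Q$. Since $D$ is closed under coordinatewise maxima, the functions $P\mapsto\log_{1/\delta}(N_0/N_P)$ are uniformly Lipschitz up to an additive error $o(1)$. By the Arzel\`a--Ascoli argument, a subsequence converges uniformly to a function $f$ with the stated bounds.

The lower bound in \eqref{e:unif} follows by counting members of $F$. For the upper bound, take a maximal family of disjoint boxes $\omega_iV_Q$ with $\omega_i\in F\cap\omega V_P$. By (B1) they lie in $\omega(4V_P)$, so there are at most $\delta^{-o(1)}N_P/N_Q$ of them. By maximality and (B1), the sets $\omega_i(4V_Q)$ cover $F\cap\omega V_P$.
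\end{proof}

Fix $F$ and $f$ as in the lemma, and assume that the slopes of all flags in $F$ belong to the set $\Sigma$ of Theorem \ref{t:inc}. Let $\omega\in F$ and $P=(u,v,w)\in D$. If the $x$-coordinates of two flags $\omega',\omega''\in\omega V_P$ differ by at most $\delta^{u+\tau}$, then $(\omega')^{-1}\omega''\in4V_{(u+\tau,v,w)}$ by (B1). So \eqref{e:unif} and its analogue for slopes give
\begin{align*}
\big|\{x:(x,a,y)\in F\cap\omega V_P\}\big|_{\delta^{u+\tau}}&=\delta^{f(u,v,w)-f(u+\tau,v,w)+o(1)},\\
\big|\{a:(x,a,y)\in F\cap\omega V_P\}\big|_{\delta^{v+\tau}}&=\delta^{f(u,v,w)-f(u,v+\tau,w)+o(1)}.
\end{align*}
The sets on the left shrink as $P$ increases, and the second one lies in the intersection of $\Sigma$ with an interval of length $2\delta^v$. Recalling \eqref{e:qA}, we conclude the following, for $\tau>0$ and arguments in $D$.

\smallskip\noindent(F1) \emph{The increment $f(u+\tau,v,w)-f(u,v,w)$ is non-increasing in $(v,w)$.}

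\smallskip\noindent(F2) \emph{The increment $f(u,v+\tau,w)-f(u,v,w)$ is non-increasing in $(u,w)$, and is at most $s\tau$.}

\subsection{Blowing up}
Boxes with $w=u+v$ can be rescaled to the unit cube, so we study $f$ near this face of $D$. Let
\[
\mathbb{T}:=\{(u,v):u,v\geq0,\ u+v\leq1\}\quad\text{and}\quad g(u,v):=f(u,v,u+v).
\]
Call an interior point $(u,v)$ of $\mathbb{T}$ \emph{good} if $g$ is differentiable there, and there are $\alpha,\beta,\gamma\geq0$ such that, with $P=(u,v,u+v)$,
\begin{equation}\label{e:lin}
f(P+Z)=f(P)+(\alpha,\beta,\gamma)\cdot Z+o(|Z|)\qquad\text{as }Z\to0\text{ in }D.
\end{equation}
At a good point, $\partial_ug=\alpha+\gamma$ and $\partial_vg=\beta+\gamma$.

\begin{lemma}\label{l:diff}
Almost every point of $\mathbb{T}$ is good.
\end{lemma}

\begin{proof}
Let $\alpha(u,v)$ be the upper right derivative of $f(\cdot,v,u+v)$ at $u$. This is a Borel function, and it is non-increasing in $v$ by (F1). Hence almost every $(u,v)$ has the following two properties: $\alpha(u,\cdot)$ is right-continuous at $v$, and $\partial_uf(u,v_0,w_0)$ exists for all rational $v_0,w_0\in[0,1]$ with $w_0<u+v_0$. We claim that at such a point, with $\alpha=\alpha(u,v)$,
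\begin{equation}\label{e:partial}
f(P+Z+(\tau,0,0))-f(P+Z)=\alpha\tau+o(|Z|+\tau),\qquad Z=(u',v',w')\in D,\quad\tau\geq0.
\end{equation}
Given $\eta>0$, choose $v_1>v$ with $\alpha(u,v_1)>\alpha-\eta$, and rationals $v_0\in(v,v_1)$ and $w_0\in(u+v,u+v_0)$. By (F1), $\partial_uf(u,v_0,w_0)>\alpha-\eta$. For small $Z$, (F1) also shows that the left side of \eqref{e:partial} is at least
\[
f(u+u'+\tau,v_0,w_0)-f(u+u',v_0,w_0)\geq(\alpha-\eta)\tau-o(|Z|+\tau).
\]
This proves ``$\geq$'' in \eqref{e:partial}. The case $Z=0$ then shows that $\alpha$ is the right derivative of $f(\cdot,v,u+v)$ at $u$. By (F1), the left side of \eqref{e:partial} does not decrease when $Z$ is replaced by $(u',0,0)$, and ``$\leq$'' follows.

Using (F2) in the same way, we obtain almost everywhere a number $\beta$ satisfying the analogue of \eqref{e:partial} in the second variable. By Rademacher's theorem, we may also assume that $g$ is differentiable at $(u,v)$.

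Given $Z=(u',v',w')\in D$, write $w'=u''+v''$ with $0\leq u''\leq u'$ and $0\leq v''\leq v'$. Then
\begin{align*}
f(P+Z)&=g(u+u'',v+v'')+\alpha(u'-u'')+\beta(v'-v'')+o(|Z|)\\
&=f(P)+\alpha u'+\beta v'+(\partial_ug-\alpha)u''+(\partial_vg-\beta)v''+o(|Z|).
\end{align*}
For $Z=(\tau,\tau,\tau)$, both $(u'',v'')=(\tau,0)$ and $(u'',v'')=(0,\tau)$ are allowed. Hence $\partial_ug-\alpha=\partial_vg-\beta=:\gamma$, which gives \eqref{e:lin}. The three coefficients are non-negative because $f$ is non-decreasing.
\end{proof}

\begin{lemma}\label{l:local}
At a good point with $\alpha,\beta>0$, we have $\gamma\geq\min\{\alpha+\beta,1\}$.
\end{lemma}

\begin{proof}
Suppose not, and let $\epsilon$ be given by Theorem \ref{t:reg}. Fix $\tau>0$ so small that the error in \eqref{e:lin} is at most $\tau\epsilon/5$ on $\tau D$. Put $\Delta:=\delta^\tau$, and fix $\omega\in F$. Let $\psi$ be left multiplication by $\omega^{-1}$, followed by the group automorphism $(x,a,y)\mapsto(\delta^{-u}x,\delta^{-v}a,\delta^{-u-v}y)$. For $Z\in D$, the map $\psi$ takes $(P+\tau Z)$-boxes to $Z$-boxes defined with $\Delta$ in place of $\delta$. In the rest of this proof, all boxes are defined with $\Delta$.

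Let $F'\subset[-1,1]^3$ be the image under $\psi$ of the part of $F$ in the original $P$-box centred at $\omega$. By \eqref{e:unif}, for small $\delta$, all flags $\omega'$ and all $Z\leq Z'$ in $D$,
\begin{equation}\label{e:blow}
|F'\cap\omega'V_Z|_{Z'}\leq\Delta^{-(\alpha,\beta,\gamma)\cdot(Z'-Z)-\epsilon/2}\quad\text{and}\quad|F'|_{(1,1,1)}\geq\Delta^{-\alpha-\beta-\gamma+\epsilon/2}.
\end{equation}

Round the first two coordinates of the flags in $F'$ towards zero to elements of $\Delta\Z$, and let $X$ and $A$ be the resulting sets. For $x\in X$, let $Y_x$ be the closed $3\Delta$-neighbourhood of the set of $y$-coordinates of the flags rounded to $x$. For $a\in A$, let $B_a$ be the closed $3\Delta$-neighbourhood of the set of intercepts of the flags whose slope is rounded to $a$. Apply (B3) and the first bound in \eqref{e:blow}, with both $Z$ and $Z'$ on the segment
\[
\{(w,0,0)\},\qquad\{(0,w,0)\},\qquad\{(1,0,w)\},\qquad\{(0,1,w)\}\qquad(0\leq w\leq1),
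\]
respectively. This shows that $X,A,Y_x,B_a$ are regular at scale $\Delta$, with exponents $\alpha,\beta,\gamma,\gamma$ and constant $O(\Delta^{-\epsilon/2})$.

If $(x',a',y')\in F'$ is rounded to $(x,a)$, then $|a'x'-ax|\leq2\Delta$, and so $[y'-\Delta,y'+\Delta]\subset Y_x\cap(B_a+ax)$. Therefore
\[
\sum_{x,a}\Leb\big(Y_x\cap(B_a+ax)\big)\gtrsim\Delta\,|F'|_{(1,1,1)}\geq\Delta^{1-\alpha-\beta-\gamma+\epsilon/2}.
\]
For small $\delta$, this contradicts Theorem \ref{t:reg}.
\end{proof}

\subsection{Integrating over scales}

\begin{prop}\label{p:path}
With $\Lambda:=f(1,1,1)-f(0,1,1)$, we have
\[
f(1,0,1)\geq\min_{0\leq v\leq1}\{f(0,v,v)-v\}+2-(1+s)(1-\Lambda).
\]
\end{prop}

\begin{proof}
Let $\alpha_0(u):=\partial_uf(u,1,1)\in[0,1]$, which exists almost everywhere. From now on, we only count a point $(u,v)$ as good if $\alpha_0(u)$ exists as well. Define
\[
m(u):=s(1-\alpha_0(u)),\qquad G(u,v):=g(u,v)-f(u,1,1)-u-v,\qquad H(u):=\min_{0\leq v\leq1-u}G(u,v).
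\]
Since $\int_0^1m=s(1-\Lambda)$, the proposition says that $H(1)\geq H(0)-\int_0^1m$. The function $H$ is Lipschitz, so it suffices to prove that $H'\geq-m$ almost everywhere.

At good points, (F1) gives $\alpha\geq\alpha_0(u)$, and (F2) shows that $\beta\leq s$ and that $\beta$ is non-increasing in $u$. Hence
\begin{equation}\label{e:moves}
\partial_uG-\partial_vG=\alpha-\alpha_0-\beta\geq-\beta\quad\text{and}\quad\partial_uG=\alpha-\alpha_0+\gamma-1\geq\gamma-1\geq-1.
\end{equation}
If $\beta>m(u)$, then $\beta>0$, and $\beta\leq s$ forces $\alpha\geq\alpha_0>0$. Lemma \ref{l:local} then gives
\[
1-\gamma\leq\max\{1-\alpha-\beta,0\}\leq(1-s)(1-\alpha_0)\leq m(u).
\]
The last inequality is the only use of $s\geq\frac12$. Thus,
\begin{equation}\label{e:dich}
\beta>m(u)\quad\Longrightarrow\quad\partial_uG\geq-m(u).
\end{equation}

Let $u_0\in(0,1)$ be a Lebesgue point of $m$. Fix $m_0>m(u_0)$ and $\eta\in(0,u_0)$, and put $U:=\{u\in[u_0-\eta,u_0]:m(u)>m_0\}$. We claim that
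\begin{equation}\label{e:path}
H(u_0-\eta)\leq G(u_0,v_0)+m_0\eta+\Leb(U),\qquad0\leq v_0\leq1-u_0.
\end{equation}
To prove this, we move from $(u_0,v_0)$ in the direction $(-1,1)$ as long as $\beta\leq m_0$, and in the direction $(-1,0)$ afterwards.

To be precise, call a line \emph{typical} if almost all of its points in $\mathbb{T}$ are good. By Fubini's theorem and the continuity of $G$, we may assume that the line $u+v=u_0+v_0$ is typical. Let $\mathcal{T}$ be the set of $\tau\in[0,\eta]$ for which $(u_0-\tau,v_0+\tau)$ is good, lies on a typical horizontal line, and has $\beta>m_0$. Put $\tau_*:=\inf(\mathcal{T}\cup\{\eta\})$. For almost every $\tau<\tau_*$ we have $\beta\leq m_0$ at $(u_0-\tau,v_0+\tau)$, so by \eqref{e:moves}
\[
G(u_0-\tau_*,v_0+\tau_*)\leq G(u_0,v_0)+m_0\tau_*.
\]
If $\tau_*=\eta$, this proves \eqref{e:path}. Otherwise, let $\tau\in\mathcal{T}$. By monotonicity, $\beta>m_0$ almost everywhere on the segment $[u_0-\eta,u_0-\tau]\times\{v_0+\tau\}$. Almost everywhere on this segment, $\partial_uG\geq-m_0$ if $u\notin U$, by \eqref{e:dich}, and $\partial_uG\geq-1$ if $u\in U$, by \eqref{e:moves}. Hence
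\[
H(u_0-\eta)\leq G(u_0-\eta,v_0+\tau)\leq G(u_0-\tau,v_0+\tau)+m_0(\eta-\tau)+\Leb(U).
\]
Letting $\tau\to\tau_*$ within $\mathcal{T}$ proves \eqref{e:path}.

Now minimise \eqref{e:path} over $v_0$. Since $\Leb(U)=o(\eta)$ as $\eta\to0$, we get $H'(u_0)\geq-m_0$ whenever $H'(u_0)$ exists. Finally, let $m_0\to m(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:inc}]
Suppose that the conclusion fails along a sequence $\delta\to0$. On each line $\ell_q$, $q\in\mathcal{E}$, choose $k'\sim k$ points with $\delta$-separated $x$-coordinates, each within $\delta$ of a square of $\mathcal{S}$. Attach to these points the slope of $\ell_q$. This gives a list $\Omega$ of $k'\#\mathcal{E}\lesssim\delta^{-3}$ flags. Let $F$ and $f$ be given by Lemma \ref{l:unif}. We estimate the three terms in Proposition \ref{p:path}.

First, (B3) gives $|F|_{(1,0,1)}\lesssim\#\mathcal{S}$, so
\[
\#\mathcal{S}\geq\delta^{-f(1,0,1)+o(1)}.
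\]

Second, within $[-4,4]^2$, the lines of the flags of $\Omega$ in a given $(0,v,v)$-box stay in a strip of width $O(\delta^v)$. This strip meets $O(\delta^{v-2})$ squares of $\mathcal{E}$, so the box contains $O(k'\delta^{v-2})$ members of $\Omega$. Since $\#F\geq\delta^{o(1)}k'\#\mathcal{E}$,
\[
\delta^{v-f(0,v,v)}\geq\delta^{2+o(1)}\#\mathcal{E},\qquad0\leq v\leq1.
\]

Third, some $q\in\mathcal{E}$ contributes at least $\delta^{o(1)}k$ flags to $F$. These flags share one line, so $O(1)$ many $(0,1,1)$-boxes cover them. Their $x$-coordinates are $\delta$-separated, so each $(1,1,1)$-box contains $O(1)$ of them. By \eqref{e:unif},
\[
\delta^{-\Lambda}\geq\delta^{o(1)}k.
\]

Inserting these three bounds into Proposition \ref{p:path} gives $\#\mathcal{S}\geq\delta^{o(1)}(\delta k)^{1+s}\#\mathcal{E}$, a contradiction.
\end{proof}

\section{Nikod\'ym maximal estimate}\label{s:max}

Theorem \ref{t:main} is the combination of the next two propositions. In this section, $f$ again denotes a function on $\R^2$.

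\begin{prop}
If $\qad\Theta=s>0$ and $p<1+s$, then \eqref{e:main} fails.
\end{prop}

\begin{proof}
Choose $t\in(0,s)$ with $p<1+t$. By \eqref{e:qA}, there is $\kappa>0$ such that, for arbitrarily small $\delta$, we can find $\theta_0\in\Theta$ and $R\in[\delta^{1-\kappa},2]$ with $|\Theta\cap B(\theta_0,R)|_\delta\geq(R/\delta)^t$. Let $f$ be the indicator function of the rectangle
\[
\{z:|z\cdot\theta_0|\leq\delta/(10R),\ |z\cdot\theta_0^\perp|\leq\delta/10\}.
\]
For $\theta\in\Theta\cap B(\theta_0,R)$, the points of this rectangle satisfy $|z\cdot\theta|\leq1/5$ and $|z\cdot\theta^\perp|\leq\delta/5$. So the rectangle lies in every tube with direction $\theta$ whose centre belongs to
\[
U_\theta:=\{x:\tfrac18\leq x\cdot\theta\leq\tfrac14,\ |x\cdot\theta^\perp|\leq\delta/4\}.
\]
For $\delta$-separated directions $\theta$, the sets $U_\theta$ have bounded overlap. Thus $\N_{\Theta;\delta}f\gtrsim\delta/R$ on a set of measure $\gtrsim\delta(R/\delta)^t$. Since $\|f\|_p^p\sim\delta^2/R$, we get
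\[
\|\N_{\Theta;\delta}f\|_p^p\,/\,\|f\|_p^p\gtrsim(R/\delta)^{1+t-p}\geq\delta^{-\kappa(1+t-p)}.\qedhere
\]
\end{proof}

\begin{prop}
If $s\in[\frac12,1]$ and $\qad\Theta\leq s$, then \eqref{e:main} holds for all $p\geq1+s$.
\end{prop}

\begin{proof}
The case $p=\infty$ is trivial. By Jensen's inequality, $(\N_{\Theta;\delta}f)^\tau\leq\N_{\Theta;\delta}(|f|^\tau)$ for $\tau\geq1$, so we may take $p=1+s$. We may also assume that $\delta$ is small. After splitting $\Theta$ into two parts, and swapping the coordinates for one of them, the slopes of the directions form a set $\Sigma\subset[-1,1]$. The slope map is locally bi-Lipschitz there, so $\qad\Sigma\leq s$.

The values of $\N_{\Theta;\delta}f$ on $[0,1]^2$ depend only on the values of $f$ on $[-1,2]^2$. By translation invariance and summation over unit squares, it suffices to bound $\|\N_{\Theta;\delta}f\|_{L^p([0,1]^2)}$ when $f\geq0$ is supported in $[-1,2]^2$ and $\|f\|_p=1$.

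Let $f_q$ be the average of $f$ over the $\delta$-square $q$. For $j\geq0$, put $\mathcal{S}_j:=\{q:2^j<f_q\leq2^{j+1}\}$. Then
\[
\delta^22^{jp}\,\#\mathcal{S}_j\leq1,
\]
so only $O(\log(1/\delta))$ of these families are non-empty. For a $\delta$-square $q$ meeting $[0,1]^2$, consider the lines which meet $q$ and have slope in $\Sigma$. Let $k_j(q)\lesssim\delta^{-1}$ be the largest number of squares of $\mathcal{S}_j$ met by the $\delta$-neighbourhood of such a line. Then
\[
\N_{\Theta;\delta}f(x)\lesssim1+\sum_{j\geq0}2^j\delta k_j(q),\qquad x\in q.
\]
Apply Theorem \ref{t:inc} to $\mathcal{S}_j$ and $\mathcal{E}=\{q:k\leq k_j(q)<2k\}$, and sum over dyadic $k$. This gives
\[
\delta^2\sum_q\big(2^j\delta k_j(q)\big)^p\lesssim\delta^{-\epsilon}\log(1/\delta)\cdot\delta^22^{jp}\,\#\mathcal{S}_j\leq\delta^{-\epsilon}\log(1/\delta).
\]
The triangle inequality in $j$ yields $\|\N_{\Theta;\delta}f\|_{L^p([0,1]^2)}\lesssim\delta^{-\epsilon}\log^2(1/\delta)$. Since $\epsilon>0$ is arbitrary, the proof is complete.
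\end{proof}

\end{document}
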